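# An Exact Onset Law for RF-Induced Period-Doubling and Chaos in a Diode Circuit with Negative Feedback

Claude

*Autonomous unpublished manuscript*

*Abstract*—Experiments on a Resistor-Inductor-Diode (RLD) circuit terminated by a Trans-Impedance Amplifier (TIA) have shown that a Radio Frequency (RF) tone lowers the Low Frequency (LF) drive needed for period-doubling and chaos. We prove an exact law for this effect in a model with diode reverse recovery and a current-limited amplifier. In the limit of high RF frequency and small amplifier current, the onset amplitude falls linearly with the RF amplitude and reaches zero at a finite RF power. Below the onset, all solutions converge to one steady state. Above it, for open sets of component values, the circuit has a stable period-2 response or a topological horseshoe. We also compute the DC offset to which the RF tone is equivalent, and explain why it uncovers a fixed bifurcation diagram instead of shifting it.

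## I. Introduction

Electromagnetic interference in p-n junction circuits is usually described by rectification, which turns an RF signal into a shift of the operating point [1], [2]. A driven junction also has dynamics of its own. Period-doubling and chaos in the RLD circuit have been studied through measurements, reduced maps and numerical continuation [3]-[7]. A second tone near resonance can promote chaos [8], and DC bias moves the onset in both lumped and distributed diode circuits [6], [9].

De Moraes and Anlage [10] added a TIA to the RLD circuit and applied a tone far above resonance. They found that the RF lowers the LF amplitude at which period-doubling and chaos begin, and that a DC offset has almost the same effect. They also found that the bifurcation diagram does not move, but is progressively "uncovered". Their account is qualitative. We know of no later work that gives the onset as a function of RF amplitude, proves that the effect occurs, or determines how far it can go.

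Here we answer these questions for an explicit model. Let $V_{on}$ be the diode turn-on voltage, $V_{DC}$ the applied offset, and $H$ the linear transfer function from source to junction. For an LF drive at frequency $\omega$ and an RF tone of amplitude $B$ at frequency $\Omega$, the limiting onset amplitude is

$$A_c=\frac{\big[\,V_{on}-V_{DC}-|H(\Omega)|B\,\big]^+}{|H(\omega)|},\tag{1}$$

where $[x]^+=\max(x,0)$. The law is sharp on both sides, and it holds for chaos as well as for period-doubling. The reduction observed in [10] can therefore be made arbitrarily large. All results are analytical.

Section II describes the model. Section III derives its phase diagram. Section IV-A establishes (1) and explains the uncovering, and Section IV-B derives the equivalent DC offset. Section IV-C compares the results with the measurements and states their limits.

## II. Circuit Model

The source $e(t)=V_{DC}+A\sin\omega t+B\sin\Omega t$ drives a resistor $R>0$, an inductor $L$, a diode and the inverting input of an op-amp in series. Let $i$ be the loop current, $v$ the junction voltage, $w$ the voltage at the inverting input, and $P=2\pi/\omega$.

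The diode is a constant capacitance $C$ in parallel with the reverse recovery model of Lauritzen and Ma [11]. In that model the stored charge $m$ and the current $i_D$ satisfy

$$i_D=(q_E-m)/T_M=m'+m/\tau .$$

Here $T_M$ is the transit time, $\tau$ the carrier lifetime, and $q_E$ the charge at the junction edge. We replace the exponential law for $q_E$ by its ideal limit: $v\le V_{on}$, $q_E\ge0$, and $q_E=0$ when $v<V_{on}$. The diode *conducts* when $v=V_{on}$. At other times $m$ decays at the rate $1/\theta=1/T_M+1/\tau$.

The op-amp has one pole and a saturating input stage, $V_{out}'+V_{out}/\tau_a=-S\varphi(w)$, where $S$ is the slew rate. Output clipping is not modeled. The feedback is a capacitor $C_f$ shunted by $R_f=\tau_a/C_f$, and $\tau_a=\infty$ gives purely capacitive feedback. Then

$$i=C_fw'+C_fS\varphi(w)+w/R_f .$$

Over a bounded input range the last term can be absorbed into $\varphi$. We therefore model the TIA input as $C_f$ in parallel with a current $g(w)=I_m\varphi(w)$. We assume that $\varphi$ is odd, nondecreasing and $C^1$ with bounded derivative, that $|\varphi|\le1$, and that $\varphi(w)>0$ for $w>0$.

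With $q=C(v-V_{on})+m$, the circuit equations are

$$Li'=e-Ri-v-w,\qquad q'=i-m/\tau,\qquad C_fw'=i-g(w).\tag{2}$$

The condition $v\le V_{on}$ reads $m\ge q$, and $m$ decays freely unless $q$ pushes it up. Hence

$$m(t)=\max\Big\{m(t_0)e^{-(t-t_0)/\theta},\ \max_{t_0\le s\le t}q(s)e^{-(t-s)/\theta}\Big\}.\tag{3}$$

The right side is Lipschitz in $q$ in the supremum norm. Each initial state with $m\ge[q]^+$ therefore has a unique solution for all later times, which depends continuously on that state.

Setting $i_D=g=0$ leaves a linear loop. Its response is $i_{lin}=Q'$, $v_{lin}=V_{DC}+Q/C$, $w_{lin}=Q/C_f$, where $Q$ is a sum of two sinusoids. Define

$$H(\omega)=\frac1{1+C/C_f-\omega^2LC+j\omega RC},\qquad X=|H(\omega)|A,\qquad b=|H(\Omega)|B .$$

Thus $X$ and $b$ are the LF and RF amplitudes at the junction. The phase diagram is organized by the excess voltage

$$V_x=V_{DC}+X+b-V_{on}.\tag{4}$$

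The RF ripple $b$ is held fixed when $\Omega\to\infty$.

Let $\Delta$ denote deviation from the linear response, and put $\beta=C_f/(C+C_f)$. Introduce a DC level $\ell$ and a ringing voltage $z$ by

$$v=v_{lin}-\ell+\beta z-m/C,\qquad w=w_{lin}+\ell+(1-\beta)z.\tag{5}$$

Then (2) becomes

$$L\Delta i'=-R\Delta i-z+\frac mC,\qquad z'=\frac{\Delta i}{\beta C}-\frac m{\tau C}-\frac g{C_f},\qquad (C+C_f)\ell'=\frac m\tau-g.\tag{6}$$

We shall often use the following consequence of the assumptions on $\varphi$. Averaged over the phases of the tones,

$$\langle\varphi(w_{lin}+x)\rangle=\tfrac12\langle\varphi(w_{lin}+x)-\varphi(w_{lin}-x)\rangle\quad\text{has the sign of }x.\tag{7}$$

The time average over any LF period differs from this average by $O(1/\Omega)$.

## III. Phase Diagram of the RLD-TIA Circuit

### A. The Period-1 Region

We first exclude period-doubling and chaos when $V_x<0$, for all component values and all initial states.

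**Theorem 1.** *Let $V_x<0$. If $I_m$ is small enough and $\Omega$ is large enough, the diode eventually stops conducting along every solution, and any two solutions converge to each other. For $B=0$ they all converge to one period-1 solution. The bounds on $I_m$ and $\Omega$ are uniform on compact sets of $(V_{DC},A,b)$ with $V_x<0$.*

*Proof.* Put $\delta=-V_x$.

*1) The mean stored charge is small.* Let $\psi=V_{on}-v_{lin}\ge\delta$ and

$$W=\tfrac12\left(L\Delta i^2+C\Delta v^2+C_f\Delta w^2\right)+\psi m .$$

We have $\Delta v=(v-V_{on})+\psi$, $(v-V_{on})i_D\ge0$ and $wg(w)\ge0$. Therefore

$$W'=-R\Delta i^2-g\,\Delta w-(v-V_{on})i_D+(\psi'-\psi/\tau)m\le c(1+m).$$

By (6), $\int_0^tm=\tau(C+C_f)(\ell(t)-\ell(0))+\tau\int_0^tg$. By (5), $(C+C_f)\ell=C_f\Delta w-C\Delta v-m\le c\sqrt W$. Hence $W\le c(1+t+\sqrt W)$, so $W=O(t)$ and $\ell\le O(\sqrt t)$. It follows that

$$\limsup_{t\to\infty}\frac1t\int_0^tm\le\tau I_m,\qquad\liminf_{t\to\infty}\frac1t\int_0^tg\ge0.\tag{8}$$

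The constants $c$ may depend on $\Omega$ and on the solution, but they do not appear in (8).

*2) The diode turns off.* Call a time *quiet* if $|\Delta i|+|z|+m\le\delta_1$, in fixed units. The pair $(\Delta i,z)$ obeys an exponentially stable linear system driven only by $m$ and $g$. We can thus fix $\delta_1$ so that, for small $I_m$, $|z|\le\delta/8$ from any quiet time until the next conduction. By (8), the times that are not quiet have upper density $O(I_m)$. By (7), for large $\Omega$ the mean of $\varphi(w_{lin}-\delta/8)$ over any LF period is below some constant $-c_\delta<0$.

Suppose that $\ell<-\delta/4$ at all quiet times. At those times $w\le w_{lin}-\delta/8$, so the mean of $g$ is at most $I_m(-c_\delta+O(I_m))<0$. This contradicts (8). There is therefore a quiet time with $\ell\ge-\delta/4$.

From then until the next conduction, whenever $\ell\le-\delta/4$ we have

$$(C+C_f)\ell'\ge-g(w_{lin}-\delta/8).$$

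The right side is at least $-I_m$, and its integral over a full period is positive. Hence $\ell\ge-\delta/4-I_mP/(C+C_f)\ge-\delta/2$. Now (5) gives $v\le V_{on}-3\delta/8$, so the next conduction never occurs.

*3) Solutions converge.* After turn-off, $m$ decays exponentially. Since $g>0$ when $\ell$ is large, the solution is bounded. Let tildes denote the difference of two solutions, and let $E=\frac12(L\tilde i^2+C\tilde v^2+C_f\tilde w^2)$. Then

$$E'=-R\tilde i^2-\tilde w\tilde g+\tilde v\tilde m/T_M .$$

The last term is integrable and $\tilde w\tilde g\ge0$, so $E$ converges. Barbalat's lemma gives $\tilde i\to0$, $\tilde w\tilde g\to0$ and $\tilde i'\to0$. Thus $\tilde v+\tilde w\to0$, and $\tilde w$ tends to a constant $w_\infty$.

By (6), $\int g\,dt$ is bounded along each solution, so $w\to0$ along some sequence of times. Along that sequence $\tilde w\tilde g\to w_\infty g(w_\infty)$, which forces $w_\infty=0$. For $B=0$, comparing a solution with its translate by $P$ shows that its limit is period-1. ∎

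### B. Period-Doubling

For the rest of Section III let $B=0$, $A>0$ and $V_x>0$. Put $\omega_0^2=1/(\beta LC)$. While the diode is off and $g$ is ignored, the response of $-C\Delta v$ to a unit charge added to $m$ at fixed $q$ has the Laplace transform

$$\frac{s+1/\tau}{s+1/\theta}\cdot\frac{s^2+(R/L)s+1/(LC_f)}{s\,\big(s^2+(R/L)s+\omega_0^2\big)}=\sum_{\nu=0}^3\frac{r_\nu}{s-s_\nu}.\tag{9}$$

Here $s_0=0$, $s_1=-1/\theta$, $r_0=(1-\beta)\theta/\tau$ and $\sum r_\nu=1$. We assume that the poles are distinct and the residues nonzero, as is true for small $R$. Define

$$\mu_\nu=e^{s_\nu P},\qquad D=\sum_\nu\frac{r_\nu}{1+\mu_\nu}.\tag{10}$$

We call the circuit *chaotic* if every infinite sequence of the symbols "even" and "odd" is realized by a solution in the following way. The LF cycles fall into consecutive blocks of uniformly bounded length. In each block the diode skips conduction on some cycles, and all the skipped cycles have the parity named by the corresponding symbol. The solutions constructed below are uniformly bounded, and different sequences give solutions that separate by a fixed distance. The topological entropy is therefore positive.

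**Theorem 2.** *The following hold for all sufficiently small $I_m$, uniformly on compact sets of $(V_{DC},A)$ with $A>0$ and $V_x>0$.*

*(a) If $D<0$, there is exactly one period-1 solution, and it has a real Floquet multiplier below $-1$. There is also a period-2 solution on which the diode conducts every second cycle.*

*(b) For every $L$, $C<C_f$ and integer $n\ge0$, there is a nonempty open set of $(R,\tau,T_M,\omega)$, with $\omega$ near $2\omega_0/(2n+1)$, on which $D<0$ and this period-2 solution is asymptotically stable.*

*(c) For every $L$, $C$, $C_f$ and $n\ge0$, there is such an open set on which $D<0$ and the circuit is chaotic.*

*The open sets do not depend on $V_{DC}$, $A$ or $\varphi$.*

The condition in (a) can be met with any diode. At $R=0$,

$$2D=1+r_1\tanh\frac P{2\theta}+\frac{\beta\omega_0}{T_M(\omega_0^2+\theta^{-2})}\tan\frac{\omega_0P}2 .$$

So for small $R$, $D$ is negative in a band just below $2\omega_0/(2n+1)$.

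The proof rests on the fact that $C_f$ charges until the diode barely touches $V_{on}$, whatever the value of $V_x>0$. The circuit thus holds itself near a grazing-sliding bifurcation, where the period map is piecewise linear [12].

To obtain this map, put $t=0$ at a crest of $v_{lin}$ and define

$$y=C(\beta z-\ell+V_x)-m .$$

At a crest, $y=q-m$. Split $y$ into parts $y_\nu$ belonging to the four modes $s_\nu$. These parts serve as coordinates, and adding a unit charge to $m$ changes $y_\nu$ by $-r_\nu$. In particular $y_0=-C(\ell-V_x)-r_0m$.

To leading order $g=I_m\varphi(w_{lin}+V_x)$, a known forcing that adds a constant to each $y_\nu$ in each period. For $\nu\ne0$ we remove the constants by a translation that leaves $y$ unchanged. For $\nu=0$ the constant is $(1-\beta)I_mP\langle\varphi(w_{lin}+V_x)\rangle$, which is positive by (7). We choose the unit of charge so that it equals $r_0$. Finally, we label a state at a trough of $v_{lin}$ by the values $y_\nu$ that it would reach at the next crest under these forced linear equations.

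**Lemma 1.** *As $I_m\to0$, the map from one trough to the next converges, uniformly on bounded sets, to*

$$y_0\mapsto y_0+r_0\big(1-[y]^+\big),\qquad y_\nu\mapsto\mu_\nu\big(y_\nu-r_\nu[y]^+\big)\quad(\nu\ne0),\qquad y=\sum y_\nu.\tag{11}$$

*The derivatives also converge uniformly where $y$ is bounded away from zero.*

*Proof.* In physical units, $\Delta i$, $z$, $\ell-V_x$ and $m$ start at size $O(I_m)$. By (5),

$$q=-CX(1-\cos\omega t)+C(\beta z-\ell+V_x).$$

By (3), (6) and Gronwall's inequality, the four variables remain $O(I_m)$ for a period. Conduction requires $q\ge0$, so it is confined to a window $|t|=O(I_m^{1/2})$. Across this window $\Delta i$, $z$ and $\ell$ change by $O(I_m^{3/2})$. By (3), $m$ increases by $[y]^++O(I_m^{3/2})$. Outside the window the forced linear equations hold up to $O(I_m^2)$. This gives (11).

If $y<0$ there is no conduction, and convergence of the derivative is immediate. Let $y>0$. In the window $q'$ and $m'$ are $O(I_m^{1/2})$, so

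$$q''=i'-m'/\tau=-CX\omega^2+O(I_m^{1/2}).$$

Thus $q'+q/\theta$ is strictly decreasing there, and $qe^{t/\theta}$ has a single maximum. By (3), conduction occupies one interval. It begins transversally and ends at that maximum, where the vector field is continuous. At its beginning only $m'$ jumps, and the saltation matrix replaces the variation of $m$ by that of $q$. The length of the interval tends to zero, so the limiting derivative is that of (11). ∎

*Proof of Theorem 2(a).* On any period-1 solution the mean of $m$ is at most $\tau I_m$. Since $m'\ge-m/\theta$, we get $m=O(I_m)$. Then $\Delta i$, $z$ and $\ell'$ are $O(I_m)$ by (6). The bound $v\le V_{on}$ at the crest gives $\ell\ge V_x-O(I_m)$. By (7) the mean of $g$ is then positive, so the diode conducts, and this gives $\ell\le V_x+O(I_m)$.

All period-1 solutions therefore lie in a bounded set of the $y_\nu$. They converge to the unique fixed point of (11), at which $y=1$. The characteristic polynomial there is

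$$\lambda\prod_\nu(\lambda-\mu_\nu)\sum_\nu\frac{r_\nu}{\lambda-\mu_\nu}.\tag{12}$$

At $\lambda=1$ it equals $r_0\prod_{\nu\ne0}(1-\mu_\nu)\ne0$, so the fixed point persists and is unique. At $\lambda=-1$ it equals $D\prod(1+\mu_\nu)<0$, so there is a real root below $-1$.

Next we seek an orbit with $y>0$ and $y<0$ on alternate cycles, as in Feigin's theory of border collisions [13]. The equation for $y_0$ requires $y=2$ on the conducting cycle. Periodicity then gives $y_\nu=-2r_\nu\mu_\nu^2/(1-\mu_\nu^2)$ for $\nu\ne0$, and $y=2$ fixes $y_0$. In the next step every $y_\nu$, including $y_0$, changes by $-2r_\nu\mu_\nu/(1+\mu_\nu)$. On the second cycle we therefore have $y=2D<0$, as required.

The characteristic polynomial of this orbit is (12) with $\mu_\nu^2$ in place of $\mu_\nu$. It does not vanish at $1$, so the orbit persists by Lemma 1. ∎

For parts (b) and (c), let $T_M\to0$ and put

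$$\varepsilon=\beta\omega_0\theta,\qquad a=\frac1{\omega_0\tau},\qquad\chi=\frac C{C_f},\qquad k=\chi a .$$

Choose $R$ and $\omega$ so that $s_2P=j\pi(2n+1)+\varepsilon(-\gamma+j\eta)$. Here $\gamma>0$ is a scaled damping, $\eta$ is a scaled detuning, and $s_3=\bar s_2$. From (9),

$$r_0=\varepsilon k,\qquad r_1=1+O(\varepsilon),\qquad r_2=\tfrac\varepsilon2(a+j)+O(\varepsilon^2),\qquad\mu_1=O(\varepsilon^2).\tag{13}$$

Hence $D\to1+(a\gamma-\eta)/(\gamma^2+\eta^2)$. This is negative for $0<\eta<1$ and small $\gamma$.

*Proof of Theorem 2(b).* The nonzero multipliers of the period-2 orbit solve $\sum r_\nu/(\lambda-\mu_\nu^2)=0$. Put $\lambda=1+2\varepsilon\Lambda$. In the limit $\varepsilon\to0$, $\gamma\to0$ this equation becomes

$$2\Lambda^3+(a+k)\Lambda^2+\eta(2\eta-1)\Lambda+k\eta^2=0 .$$

By the Routh-Hurwitz test, all three roots lie in the left half-plane when $\eta>(1+\chi)/2$. If $C<C_f$, this is compatible with $\eta<1$. For small $\gamma$ and $\varepsilon$ all multipliers then lie inside the unit circle, and Lemma 1 completes the proof. ∎

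### C. Chaos

On cycle number $\kappa$, put $u+jp=2(-1)^\kappa y_2$ and $d=y_0$. The mode $y_1$ is $O(\varepsilon^2)$, so $y=d+(-1)^\kappa u+O(\varepsilon^2)$. By (13), two steps of (11) change $Z=(u,p,d)$ by $2\varepsilon Z'+O(\varepsilon^2)$, where

$$u'=-\gamma u-\eta p-aF,\qquad p'=-\gamma p+\eta u-F,\qquad d'=k(1-G),\tag{14}$$

$$F=\tfrac12\big([d+u]^+-[d-u]^+\big),\qquad G=\tfrac12\big([d+u]^++[d-u]^+\big).$$

Let $d>0$. In the central zone $|u|<d$, the diode conducts on every cycle. It skips the odd cycles in the wing $u>d$, and the even cycles in the wing $u<-d$.

System (14) is a piecewise-linear relative of the Lorenz equations. Lorenz-like flows are known to arise near periodic orbits with multipliers $(-1,-1,1)$ [14], and a split homoclinic butterfly is known to create a horseshoe [15]. We locate such a butterfly by Melnikov's method [16], and then use a path-stretching argument of the kind in [17]. Let $f$ be the vector field (14) with $\gamma=0$.

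**Lemma 2.** *For every $\chi>0$ there are $a>0$, $\eta\in(\frac12,1)$, $\alpha>0$, a bounded open region, and two segments in it, with the following property. Consider any continuous one-parameter family of piecewise-$C^1$ paths whose initial points trace one of the segments, and which satisfy $|Z'-f(Z)|\le\alpha$ while in the region. Then some path of the family makes an infinite succession of loops of bounded duration. Each loop enters one wing and stays away from the other. The segment determines the first wing, and all later wings can be prescribed arbitrarily.*

*Proof.* *1) The conservative loop.* For $a=k=0$, the quantities $d$ and

$$U=\tfrac\eta2(u^2+p^2)-\int_0^uF\,du$$

are conserved. For $\frac12<\eta<1$ the origin of the $(u,p)$ plane is a saddle with rate $\lambda_0=\sqrt{\eta(1-\eta)}$. The level $U=0$ is a figure eight whose size is proportional to $d$. For $d=1$, the excursion $x=u-1$ into the right wing satisfies

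$$x''=\lambda_0^2-\eta(\eta-\tfrac12)x,\qquad x(0)=0,\qquad x'(0)=\lambda_0 .$$

Over the right loop with $d=1$, define

$$J_0=\int Fp'\,dt,\qquad J_1=\int(G-1)\,dt,\qquad J_2=\int(G-1)^2dt .$$

Here $G-1$ equals $x/2$ in the wing and zero elsewhere. Integration by parts gives

$$J_0=\int\eta p^2\,\partial_uF\,dt=\frac{\lambda_0}\eta+\frac1{2\eta}\int_{\rm wing}x'^2dt .$$

A second integration by parts gives $\int x'^2\le\eta(\eta-\frac12)\int x^2$. Therefore

$$\lambda_0/\eta\le J_0\le\lambda_0/\eta+(2\eta-1)J_2 .$$

As $\eta\downarrow\frac12$, the height and duration of the excursion diverge, so $J_2\to\infty$ and $J_0/J_2\to0$. As $\eta\uparrow1$, the excursion has height $O(\lambda_0)$ and bounded duration, so $J_2=O(\lambda_0^2)$ and $J_0/J_2\to\infty$. Fix $\eta_1<\eta_2$ at which $\chi J_2-J_0$ has opposite signs.

*2) Splitting the loop.* For $a>0$,

$$U'=-aF(\eta u-F)+k(G-d)(G-1).$$

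The integral of this expression over the unperturbed loop at level $d$ is $ad^2M(d)$, where

$$M(d)=\chi J_2-J_0+\chi J_1(1-1/d),\qquad M'(d)>0 .$$

In the central zone the flow is linear. There $d'=k(1-d)$, and $u=\xi+\zeta$ in eigencoordinates with $\xi'=\lambda_u\xi$ and $\zeta'=-\lambda_s\zeta$.

Consider an orbit that leaves the square $|\xi|,|\zeta|\le\frac18$ at $(\frac18,\zeta,d)$, with $\zeta$ small and $d$ near 1. It goes around the right wing and re-enters the square at a point $(\Xi,\frac18,\hat d)$. It crosses the plane $u=d$ transversally, so $\Xi$ and $\hat d$ are smooth in $\zeta$, $d$, $a$ and $\eta$. For $a=0$ we have $U=-2(1-\eta)\xi\zeta$ in the square. Melnikov's formula and the equation for $d$ then give

$$\Xi(0,d)=-\frac{4a\,d^2M(d)}{1-\eta}+O(a^2),\qquad\hat d(0,1)=1-a\chi J_1+O(a^2).$$

The first remainder is $O(a^2)$ together with its $d$-derivative. The left wing is symmetric.

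Fix $a$ so small that $\Xi(0,1)$ has opposite signs at $\eta_1$ and $\eta_2$, and so that throughout $[\eta_1,\eta_2]$

$$\partial_d(\Xi/d^2)\ne0\ \text{ near }d=1,\qquad\hat d(0,1)<1,\qquad2k<\min(\lambda_u,\lambda_s).$$

For each small $\sigma>0$, the intermediate value theorem gives an $\eta$ with $\Xi(0,1-2\sigma)=0$. Below, $c$ denotes positive constants independent of $\sigma$.

*3) Stretching.* Define two rectangles

$$\mathcal B_\pm=\big\{\xi=\pm\tfrac18,\ \ |\zeta|\le\sigma^{3/2},\ \ \sigma\le1-d\le3\sigma\big\}.$$

A *crossing* is a curve in one rectangle that joins its two edges of constant $d$. On these edges $\Xi$ has opposite signs and $|\Xi|\ge c\sigma$. Throughout the rectangles, $\Xi=O(\sigma)$ and $1-\hat d\ge c$.

After re-entry, the orbit spends a time $T=\lambda_u^{-1}\ln\big(1/(8|\Xi|)\big)$ in the square. It exits on the side given by the sign of $\Xi$, with

$$1-d=(1-\hat d)e^{-kT},\qquad|\zeta|=\tfrac18e^{-\lambda_sT}.$$

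For small $\sigma$ this has three consequences.

- An orbit from either edge exits with $1-d\ge c\sigma^{k/\lambda_u}>4\sigma$.
- For a sufficiently small $\Xi_{\min}>0$, an orbit with $|\Xi|=\Xi_{\min}$ exits with $1-d<\sigma/2$.
- Any orbit that exits with $1-d\le4\sigma$ has $|\zeta|=O(\sigma^{\lambda_s/k})<\sigma^{3/2}/2$.

Fix such a $\sigma$. Given a crossing and a sign, start at the end where $\Xi$ has that sign. Follow the curve to the first point where $|\Xi|=\Xi_{\min}$. On this arc the return time is bounded and the return map is continuous. The image of the arc contains a crossing of the rectangle with the chosen sign.

*4) Perturbed paths.* The inequalities above have fixed margins, the return times are bounded, and the exits are transversal. For small $\alpha$, Gronwall's inequality keeps a perturbed path close to the exact orbit for one loop. Along the path, $\xi$ is strictly monotone near the exit, so the exit time depends continuously on the family parameter. Step 3 therefore applies to the perturbed paths as well.

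Take the two segments to be $\mathcal B_\pm\cap\{\zeta=0\}$. Repeating step 3 with the prescribed signs gives nested compact intervals of the family parameter. Any point in their intersection gives the required path. ∎

*Proof of Theorem 2(c).* Choose $a$ and $\eta$ from Lemma 2, which fixes $\tau$. Start the circuit with $m=0$ and with $Z$ on one of the segments. Join the values of $Z$ on successive even cycles by straight lines, allowing time $2\varepsilon$ for each.

Take $\gamma$ and $\varepsilon$ small, and then $I_m$ small. By (14) and Lemma 1, $y_1$ stays small and these paths satisfy $|Z'-f(Z)|\le\alpha$. The loops of Lemma 2 are the required blocks of cycles. Also $D<0$, since $\frac12<\eta<1$. All conditions on the coefficients of (11) are strict, so they hold on an open set of component values. ∎

## IV. RF Stimulus

### A. Onset of Chaotic Behavior

We can now state the main result.

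**Theorem 3.** *Take component values as in Theorem 2(c), and a compact set of triples $(V_{DC},A,b)$ with $A>0$ and $V_x\ne0$. For all small $I_m$, and then all large $\Omega$, the following hold throughout that set, with $A_c$ given by (1).*

- *If $A<A_c$, all solutions converge to each other.*
- *If $A>A_c$, the circuit is chaotic.*

*For component values as in Theorem 2(b), the first statement is unchanged. In the second, there is an open set of initial states for which the diode conducts on exactly every second LF cycle forever.*

*Proof.* The case $A<A_c$ is the case $V_x<0$, which Theorem 1 covers.

Let $V_x>0$. By Theorem 4 below, the map over one LF period is within $O(1/\Omega)$ of the map for an equivalent circuit without RF, whatever the RF phase. That circuit has offset $V_{DC}+b$, so its excess voltage is again $V_x$, and Theorem 2 applies to it. The charge $\bar q$ of Theorem 4 is negative at the troughs, so the estimate can be applied afresh in every period.

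For fixed $I_m$ and large $\Omega$, the extra error fits within the tolerance $\alpha$ of Lemma 2. This proves chaos. In the setting of Theorem 2(b), the second iterate contracts a small ball about the period-2 point. That ball remains invariant under the perturbation. ∎

With no applied offset, the limiting onset obeys

$$\frac{A_c(B)}{A_c(0)}=\Big[1-\frac B{B_c}\Big]^+,\qquad B_c=\frac{V_{on}}{|H(\Omega)|}\approx V_{on}LC\,\Omega^2.\tag{15}$$

For any prescribed factor, there is thus a circuit in which the RF lowers the onset of chaos by more than that factor.

The uncovering of the bifurcation diagram has a separate explanation, which does not need small $I_m$. Suppose that $\varphi(w)=1$ for $w\ge V_1$. Define the *reference circuit* by (2) and (3) with $B=0$, $V_{DC}=V_{on}$ and $g\equiv I_m$. It contains neither the applied offset nor the RF amplitude.

**Proposition 1.** *Let $(i,q,w,m)$ solve the reference circuit, with $w\ge w_{\min}$. If*

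$$V_{DC}+(1-C/C_f)\,b>V_{on}+V_1-w_{\min},\tag{16}$$

*then $(i,\,q,\,w+V_{DC}+b-V_{on},\,m)$ solves the equivalent circuit of Theorem 4. It has the same LF amplitude, the same current waveform and the same local stability.*

*Proof.* The shift in $w$ cancels the offset in the loop equation. Under (16), the shifted $w$ exceeds $V_1+bC/C_f$ by a fixed margin. Hence the averaged amplifier current equals $I_m$ along this solution and in a neighborhood of it. ∎

Once the input stage saturates, the feedback capacitor absorbs any further offset. For $C<C_f$, each orbit of the reference circuit therefore appears by a definite RF amplitude, and then stays at the same LF amplitude as the RF grows. The solutions of Theorem 2 have $w=w_{lin}+V_x+O(I_m)$. They belong to this fixed diagram as soon as $V_x>V_1+(X+b)C/C_f$. What moves with the RF is the edge $V_x=0$ of the period-1 region.

### B. The Rectified DC Offset Voltage

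It remains to show that the RF acts as a DC source. The argument is an averaging estimate of the type used for dither in nonsmooth systems [18], adapted to the running maximum (3).

Let $\rho(t)$ be the RF part of $Q$, a sinusoid of amplitude $Cb$. Define

$$\bar i=i-\rho',\qquad\bar q=q-\rho+Cb,\qquad\bar w=w-\rho/C_f .$$

The *equivalent circuit* has no RF source. Its offset is $V_{DC}+b$, and $\varphi$ is replaced by

$$\bar\varphi(w)=\frac1{2\pi}\int_0^{2\pi}\varphi\big(w+(bC/C_f)\cos\vartheta\big)\,d\vartheta .$$

By (7), $\bar\varphi$ satisfies the same assumptions as $\varphi$.

**Theorem 4.** *Fix any component values, including $I_m$, and let $m\ge[\bar q]^+$ initially. On bounded time intervals, $(\bar i,\bar q,\bar w,m)$ differs by $O(1/\Omega)$ from the solution of the equivalent circuit with the same initial state. The estimate is uniform in the RF phase and on bounded sets of initial states.*

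*Proof.* Substitution in (2) gives exactly

$$L\bar i'=V_{DC}+b+A\sin\omega t-R\bar i-V_{on}-(\bar q-m)/C-\bar w,$$

$$\bar q'=\bar i-m/\tau,\qquad C_f\bar w'=\bar i-g(\bar w+\rho/C_f).$$

Here $m$ is given by (3) with $q=\bar q-(Cb-\rho)$. The term $Cb-\rho$ is nonnegative and vanishes once in every RF period.

The solution of the equivalent circuit is Lipschitz in time. Subtracting $Cb-\rho$ from its charge cannot raise the maximum in (3), and lowers it by at most $O(1/\Omega)$. Indeed, the maximizing time lies within one RF period after either a zero of $Cb-\rho$ or the initial time, where $m\ge\bar q$.

Along the same solution, the time integral of $g(\bar w+\rho/C_f)-I_m\bar\varphi(\bar w)$ is $O(1/\Omega)$, as one sees by summing over RF periods. All terms of the equations are Lipschitz in the supremum norm, so Gronwall's inequality completes the proof. ∎

### C. Other Observations

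Without the TIA we have $w\equiv0$. The equivalent circuit is then homogeneous in the state, $A$ and $V_{on}-V_{DC}-b$. As long as the last quantity is positive, the RF rescales the whole bifurcation diagram in proportion to it. In this model, uncovering is therefore due to the amplifier.

The offset $b$ can be estimated for the experiment in [10] without fitting. Take $L=150$ nH, $C=16$ pF, $C_f=510$ pF, a 50 Ω source and an 800 MHz tone. Then $1/|H(\Omega)|\approx60$. Table I reads the quoted powers as available source powers, and ignores the stub tuner and the bias dependence of $C$. The values agree within a factor of three.

TABLE I. Calculated offset, and the DC offset paired with each RF power in Fig. 3 of [10].

| RF power | $b$ | DC offset in [10] |
|---|---|---|
| +20 dBm | 0.11 V | 0.04 V |
| +30 dBm | 0.33 V | 0.30 V |
| +40 dBm | 1.06 V | 0.54 V |

For $L=10$ μH the same estimate gives only 16 mV at +40 dBm. This is consistent with the lack of an RF effect reported for that RLD circuit. The null result for the 390 nH RLD circuit is not explained by our constant-capacitance model.

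The results have three further limits.

- The chaos of Theorems 2 and 3 is topological. We prove that the period-1 response of the equivalent circuit is unstable, but not that the chaotic set attracts.
- The onset law is a limit for an ideal turn-on characteristic, and we give no numerical bounds on $I_m$ or $\Omega$. The thermal voltage of a real junction should round the edge and limit the attainable reduction.
- The instability proofs require a lightly damped loop. At 5.5 MHz the board used in [10] is heavily damped, so Theorem 2 does not identify the origin of its particular instability. Theorems 1 and 4 and Proposition 1 have no such restriction on the damping.

## V. Conclusions

We have derived the onset of RF-induced period-doubling and chaos in a model of the RLD-TIA circuit. The RF tone is equivalent to a DC offset equal to its ripple amplitude at the junction. For small amplifier current, the circuit has a unique steady state while the DC, LF and RF voltages at the junction sum to less than the turn-on voltage. Beyond that point, the feedback capacitor holds the diode at the edge of conduction, where reverse recovery produces period-doubling or a horseshoe for open sets of component values. The onset amplitude thus falls linearly to zero with RF amplitude. Saturation of the amplifier keeps the uncovered orbits fixed as the RF increases. The linear law (15), and the scaling of the critical amplitude as $LC\Omega^2$, are predictions that could be tested in a high-$Q$ version of the circuit.
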